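\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\X}{\mathbb X}\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}\newcommand{\ee}{\mathbf e}
\newcommand{\bra}{\langle}\newcommand{\ket}{\rangle}\newcommand{\eps}{\varepsilon}
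\DeclareMathOperator{\tr}{Tr}\DeclareMathOperator{\spr}{Spr}\DeclareMathOperator{\End}{End}

\begin{document}
\title{The Full Large Deviation Principle for\\ Correlated Markov Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study quantum walks on $\Z^d$ whose coins form a periodic pattern in space and a finite stationary Markov chain in time. Under a spectral assumption, Hamza and Joye obtained diffusion and deviation estimates for the averaged position distribution. Their large deviation lower bound needs further non-degeneracy hypotheses and holds only near the drift.

We prove the full large deviation principle, in every dimension and with no assumption on the coins or on the chain. If the eigenvalue $1$ of the transfer matrix is simple at a single momentum, we identify the rate function at every velocity as a maximin over $d$-cycles of $(\C^*)^d$. If it is simple at all momenta, we also obtain the moderate deviation principle, with no non-degeneracy hypothesis.

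An explicit example shows that both rate functions can be non-convex arbitrarily close to the drift. It also shows that the Legendre transform formula given earlier for the moderate deviations needs a correction in dimension two.
\end{abstract}

\section{Introduction}

A quantum walk moves a particle with an internal state on $\Z^d$ by alternating two unitary operations: a coin matrix acts on the internal state at each site, and a shift displaces the particle according to that state. A position measurement at time $n$ yields a random vector $X_n$. With a fixed coin, $X_n$ typically spreads ballistically. If the coin is random in time and the law of $X_n$ is averaged over this randomness, the motion is typically diffusive, as shown by Joye \cite{J} and by Ahlbrecht, Vogts, Werner and Werner \cite{AVWW}.

Hamza and Joye \cite{HJ} treat coins that are Markovian in time and periodic in space. They express the averaged law through a finite transfer matrix depending on a momentum $p\in\T^d$. Their Assumption {\bf S} asks that, for every $p$, the eigenvalue $1$ of this matrix be simple and alone on the unit circle. It implies that there is a drift $\bar r$ and that $(X_n-n\bar r)/\sqrt n$ converges to a mixture of Gaussians with covariances $\D(p)$. With added hypotheses on the maxima in $p$ of the leading eigenvalue, and a strict convexity hypothesis, they obtain a large deviation upper bound and a matching lower bound in a small ball around $\bar r$.

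The later results we know of leave the lower bound open. Sunada and Tate \cite{ST} found the exact decay rate for a fixed two-state coin on the line. Cedzich, Joye, Werner and Werner \cite{CJWW} proved an upper bound, with a convex rate function, for translation invariant deterministic walks in any dimension. Large deviations are also known for open quantum walks, see \cite{CGH}, but in those models different paths do not interfere.

\medskip

We describe the averaged law of \cite{HJ} on all scales beyond the diffusive one. Our first result, Theorem \ref{ldp}, is that for \emph{every} walk of this class there is a good rate function $I$ such that
\[
\P(X_n\in nG)\simeq e^{-n\inf_G I},\qquad G\subset\R^d,
\]
in the sense of the full large deviation principle. No spectral assumption is made, so deterministic periodic walks are included.

Next, suppose that $1$ is a simple eigenvalue at just one momentum. Let $e^{u(z)}$ be the spectral radius of the transfer matrix at the complex momentum $z=e^{y/2+ip}\in(\C^*)^d$. Theorem \ref{maximin} states that
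\[
I(v)=\sup_\gamma\ \min_{z\in\gamma}\ \big(v\cdot y-u(z)\big)\qquad\text{for all }v\in\R^d,
\]
where $\gamma$ runs over the $d$-cycles homologous to the unit torus. Allowing only the round tori $y=\text{const}$ gives the usual Legendre transform.

Finally, if $1$ is simple at all momenta, Theorem \ref{mdp} gives the moderate deviation principle. Its rate function is $J(x)=\min_p\frac12\bra x|\D(p)^{-1}x\ket$, suitably interpreted when $\D(p)$ is singular. Section \ref{ex} presents a walk on $\Z^2$ that satisfies Assumption {\bf S} and for which neither $I$ nor $J$ is convex. The G\"artner--Ellis theorem applied to $X_n$ therefore cannot give these results.

\medskip

To prove that $I$ exists, we test the law of $X_n$ against powers of binomial coefficients, in the spirit of Bryc's inverse of Varadhan's lemma \cite[Section 4.4]{DZ}. The resulting sequences satisfy linear recurrences by a theorem of Lipshitz \cite{L}, and this forces them to have a growth rate. One inequality in the formula for $I$ is the contour deformation familiar from analytic combinatorics \cite{BMP}. The converse has to exclude exponential cancellations, a difficulty met for scalar Laurent polynomials in \cite{DK}. We deal with it by means of a Banach algebra and the topology of Runge domains, with no analysis of saddle points.

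Two limitations remain. If $1$ is degenerate at every momentum, the maximin formula can fail, and we have only the indirect expression (\ref{indirect}) for $I$. Also, we do not treat the unaveraged distribution.

\section{General Setup}

The Hilbert space is $\C^{2d}\otimes l^2(\Z^d)$. Let $P_\tau$, $\tau\in\{\pm1,\dots,\pm d\}$, be the projectors on the canonical basis of $\C^{2d}$. Let $r(\tau)\in\Z^d$ be arbitrary jumps and put $\bar r=\frac1{2d}\sum_\tau r(\tau)$. The following assumption defines the model of \cite{HJ} and is in force throughout.

\medskip
\noindent{\bf Assumption C:} $\Omega$ is a finite set of unitary matrices on $\C^{2d}$, and $\{\omega(n)\}_{n\ge0}$ is a Markov chain on $\Omega$ with transition matrix $\Pi$, started from a stationary law $\pi$. The group $\Z^d$ acts on $\Omega$ by bijections $\sigma_x$ that preserve $\pi$ and $\Pi$.

\medskip
We discard null states, so that $\pi>0$. A pair $(\eta,\eta')$ with $\Pi(\eta,\eta')>0$ is called an \emph{edge}. All states are recurrent, so every edge lies on a closed path of edges. The kernel $\Gamma$ of $\sigma$ has finite index in $\Z^d$.

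Fix a finitely supported unit vector $\psi_0$ and set
\[
U_\eta=\sum_{x\in\Z^d}\sum_\tau P_\tau\,\sigma_x(\eta)\otimes|x+r(\tau)\ket\bra x|,\qquad
\psi_n=U_{\omega(n)}\cdots U_{\omega(1)}\psi_0 .
\]
The random vector $X_n$ has the averaged law $w_n(x)=\E\|\psi_n(x)\|^2$.

A sequence $Y_n$ satisfies the \emph{large deviation principle} (LDP) with speed $a_n$ and good rate function $I$ if $I$ has compact level sets and, for all Borel sets $G$,
\[
-\inf_{G^\circ}I\le\liminf\frac{\ln\P(Y_n\in G)}{a_n}\le\limsup\frac{\ln\P(Y_n\in G)}{a_n}\le-\inf_{\overline G}I .
\]

Let $\X=(\C^*)^d$, let $\cR$ be the ring of Laurent polynomials on $\X$, and let $[z^x]f$ be the coefficient of $z^x$ in $f$. We always write $z_j=e^{y_j/2+ip_j}$, so that $|z^x|^2=e^{x\cdot y}$. The \emph{unit torus} is $\{y=0\}$, and $dp$ is the normalized measure on $\T^d$. On $\cK=\C^{2d}\otimes l^2(\Z^d/\Gamma)$ define
\[
\widehat\psi(z)=\sum_x z^x\,\psi(x)\otimes|x+\Gamma\ket,\qquad
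U_\eta(z)=\sum_{g\in\Z^d/\Gamma}\sum_\tau z^{r(\tau)}P_\tau\,\sigma_g(\eta)\otimes|g+r(\tau)\ket\bra g| .
\]
The matrix $U_\eta(z)$ is unitary on the unit torus. With $A_n(z)=U_{\omega(n)}(z)\cdots U_{\omega(1)}(z)$ we have
\begin{equation}\label{coef}
\widehat\psi_n(z)=A_n(z)\widehat\psi_0(z),\qquad w_n(x)=\E\big\|[z^x]\widehat\psi_n\big\|^2 .
\end{equation}

\section{Spectral Analysis of the Transfer Matrix}

On functions $H:\Omega\to\End(\cK)$ define
\begin{equation}\label{defL}
(\cL(z)H)(\eta)=\sum_{\eta'}\Pi(\eta,\eta')\,U_{\eta'}(z)^*H(\eta')U_{\eta'}(z),\qquad u(z)=\ln\spr\cL(z).
\end{equation}
If $\one$ is the constant function equal to the identity, then $(\cL(z)^n\one)(\eta)=\E(A_n^*A_n\,|\,\omega(0)=\eta)$. The map $\cL(z)$ is positive, so $\|\cL(z)^n\|$ is comparable to $\|\cL(z)^n\one\|$ and
\[
u(z)=\lim_{n\to\infty}\frac1n\ln\E\tr A_n(z)^*A_n(z).
\]
Since $|\det U_\eta(z)|^2=e^{\bar r\cdot y\dim\cK}$, the inequality of the means gives $\tr A_n^*A_n\ge e^{n\bar r\cdot y}$. Hence
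\begin{equation}\label{det}
u(z)\ge\bar r\cdot y,\quad\text{with equality for }y=0 .
\end{equation}
The function $u$ is continuous, because the spectral radius is. It is a locally bounded limit of plurisubharmonic functions, so it is plurisubharmonic. Cauchy's formula for $\cL(z)^n$ on the circle of radius $e^{u(z)+\eps}$ shows that, uniformly on compact subsets of $\X$,
\begin{equation}\label{unif}
\E\|\widehat\psi_n(z)\|^2\le C_\eps\, e^{n(u(z)+\eps)} .
\end{equation}

Let $\cI$ be the smallest subspace that contains $\one$ and is invariant under all the $\cL(z)$. Let $\cS$ be the set of $p\in\T^d$ for which $1$ is an algebraically simple eigenvalue of $\cL(e^{ip})|_\cI$.

\medskip
\noindent{\bf Assumption S$_0$:} $\cS\neq\emptyset$.\qquad\qquad{\bf Assumption S$_1$:} $\cS=\T^d$.

\begin{rems}
i) Assumption {\bf S} of \cite{HJ}, even in its weaker form on a cyclic subspace, implies {\bf S}$_1$. Indeed, the translations $t_a$ of $l^2(\Z^d/\Gamma)$ satisfy $t_a^*U_\eta(z)t_a=U_{\sigma_a\eta}(z)$. So $\cL(z)$ preserves the space of functions with $H(\sigma_a\eta)=t_a^*H(\eta)t_a$, and this space contains $\cI$. In the coordinates $\Psi(g;\eta)=\bra g|H(\eta)|0\ket$ on it, $\cL(z)$ is the adjoint of the matrix $\widehat M(-iy,p-iy/2)$ of \cite{HJ}.

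ii) For i.i.d.\ site independent coins with trivial commutant, $0\in\cS$ by \cite[Section 7]{HJ}. Thus {\bf S}$_0$ holds for all such walks.
\end{rems}

\begin{lem}\label{pert}
Let $p_0\in\cS$. In a neighborhood of $e^{ip_0}$ in $\X$, uniformly in $n$,
\begin{equation}\label{expan}
\cL(z)^n\one=e^{nu(z)}\big(\one+O(|y|)\big),\qquad u(z)=\bar r\cdot y+\tfrac12\bra y|\D(p)y\ket+O(|y|^3),
\end{equation}
where $\D(p)\ge0$ is a real symmetric matrix that depends analytically on $p$.
\end{lem}

\begin{proof}
Near $e^{ip_0}$, the matrix $\cL(z)|_\cI$ has exactly one eigenvalue $\lambda(z)$ close to $1$. This eigenvalue is real analytic in $(y,p)$, and so is its eigenvector $H_z$, normalized by $\sum_\eta\tr (H_z-\one)(\eta)=0$. For $y=0$ they equal $1$ and $\one$. The involution $H\mapsto H^*$ preserves $\cI$ and commutes with $\cL(z)$, so $\lambda(z)$ is real and $H_z$ is self-adjoint. Hence $(1-C|y|)H_z\le\one\le(1+C|y|)H_z$. Applying the positive map $\cL(z)^n$ gives the first formula, with $u=\ln\lambda$. The second follows from Taylor's formula and (\ref{det}).
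\end{proof}

Under {\bf S}$_1$, (\ref{expan}) holds uniformly in $p$ by compactness. The $\D(p)$ are the covariances in the diffusive limit of \cite{HJ}.

\section{Moderate Deviations}

Assume {\bf S}$_1$. Let $a_n\to\infty$ with $a_n/n\to0$, and put $b_n=\sqrt{na_n}$. Define
\begin{equation}\label{defJ}
J_p(x)=\inf\big\{\tfrac12|\xi|^2:\ \D(p)^{1/2}\xi=x\big\},\qquad J(x)=\min_{p\in\T^d}J_p(x).
\end{equation}
The function $J_p$ is the Legendre transform of $t\mapsto\frac12\bra t|\D(p)t\ket$. The level sets of $J$ are continuous images of compact sets of pairs $(p,\xi)$, so $J$ is a good rate function.

We localize the momentum at the cost of a small blurring of the position. Take $m=\lceil\sqrt{a_nb_n}\,\rceil$, so that $m/a_n\to\infty$ and $m/b_n\to0$. Write
\[
g_p(z)=\prod_{j=1}^d\Big(\frac{1+z_je^{-ip_j}}2\Big)^m=\sum_{k\in\{0,\dots,m\}^d}\beta_k\,e^{-ik\cdot p}z^k,\qquad \kappa=\sum_k\beta_k^2\ge(m+1)^{-d},
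\]
and set $\mu_{n,p}(x)=\kappa^{-1}\E\|[z^x](g_p\widehat\psi_n)\|^2$. By orthogonality of the characters $e^{-ik\cdot p}$,
\begin{equation}\label{mix}
\int\mu_{n,p}(x)\,dp=\sum_k\kappa^{-1}\beta_k^2\,w_n(x-k).
\end{equation}
This is the law of a random vector $X_n'$ with $|X_n'-X_n|_\infty\le m$. Let $\nu_{n,p}$ be the image of the finite measure $\mu_{n,p}$ under $x\mapsto(x-n\bar r)/b_n$.

\begin{prop}\label{loc}
If $p_n\to p$, then for all $t\in\R^d$
\[
\limsup_{n\to\infty}\frac1{a_n}\ln\int e^{a_nt\cdot x}\,d\nu_{n,p_n}(x)\le\tfrac12\bra t|\D(p)t\ket .
\]
If $\widehat\psi_0(e^{ip})\ne0$, the limit exists and equality holds. The same is true along subsequences.
\end{prop}

\begin{proof}
Put $y=ta_n/b_n$ and $z=e^{y/2+ip'}$. Then $n|y|^3=o(a_n)$. By Parseval's identity and Lemma \ref{pert}, the integral equals
\[
\int\kappa^{-1}|g_{p_n}(z)|^2\,\|\widehat\psi_0(z)\|^2\exp\Big(\frac{a_n}2\bra t|\D(p')t\ket+o(a_n)\Big)\,dp',
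\]
with an error term uniform in $p'$. The weight $\kappa^{-1}|g_{p_n}(z)|^2$ has total mass $\kappa^{-1}\sum_k\beta_k^2e^{k\cdot y}=e^{O(m|y|)}=e^{o(a_n)}$. Outside any fixed neighborhood of $p$, it is at most $e^{-cm}$ for large $n$, with $c>0$. Since $m/a_n\to\infty$, that region is negligible. Both claims now follow from the continuity of $\D$ and $\widehat\psi_0$.
\end{proof}

\begin{thm}\label{mdp}
Under {\bf C} and {\bf S}$_1$, $(X_n-n\bar r)/\sqrt{na_n}$ satisfies the LDP with speed $a_n$ and good rate function $J$.
\end{thm}

\begin{proof}
Since $m=o(b_n)$, we may replace $X_n$ by $X_n'$, whose rescaled law is $\nu_n=\int\nu_{n,p}\,dp$ by (\ref{mix}). We use the standard argument for mixtures, cf.\ \cite{DiZ}.

Let $F$ be closed, and choose $p_n$ with $\nu_n(F)\le\nu_{n,p_n}(F)$. Every subsequence has a further subsequence along which $p_n$ converges to some $p$. Along it, Proposition \ref{loc} and the exponential Chebyshev inequality give, as in the upper bound of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ},
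\[
\limsup a_n^{-1}\ln\nu_{n,p_n}(F)\le-\inf_FJ_p\le-\inf_FJ .
\]

Let $G$ be open and $\D(p_0)^{1/2}\xi\in G$. The zeros of $\widehat\psi_0(e^{ip})$ are nowhere dense. So there is a closed ball $O\subset\T^d$ of positive radius on which $\widehat\psi_0(e^{ip})\neq0$ and $\D(p)^{1/2}\xi\in G$. Choose $p_n\in O$ with $\nu_n(G)\ge|O|\,\nu_{n,p_n}(G)$, and pass again to a subsequence with $p_n\to p\in O$. By Proposition \ref{loc}, the mass of $\nu_{n,p_n}$ is $e^{o(a_n)}$, and the limiting logarithmic generating function is finite and differentiable. The G\"artner--Ellis lower bound gives
\[
\liminf a_n^{-1}\ln\nu_{n,p_n}(G)\ge-\inf_GJ_p\ge-|\xi|^2/2 .
\]
It remains to optimize over $p_0$ and $\xi$.
\end{proof}

\begin{rem}\label{env}
The rate function $\Lambda^*$ of \cite[Section 5]{HJ} is the Legendre transform of $\frac12\max_p\bra t|\D(p)t\ket$, which is the convex envelope of $J$. The two agree for $d=1$, but not in general, see Section \ref{ex}.
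\end{rem}

\section{Large Deviations}

\subsection{Existence of the rate function}

Only Assumption {\bf C} is used here. A sequence $s_m$ is \emph{P-recursive} if it satisfies a finite recurrence $\sum_jc_j(m)s_{m+j}=0$ with polynomials $c_j$ that are not all zero. Lipshitz \cite{L} proved that the coefficients of $(x_1\cdots x_l)^m$ in a rational power series in $x_1,\dots,x_l$ form a P-recursive sequence.

\begin{lem}\label{ct}
Let the square matrix $N$ and the vectors $a,b$ have entries that are Laurent polynomials in $x_1,\dots,x_l$. Then the constant term $s_m$ of $a^TN^mb$ is P-recursive.
\end{lem}

\begin{proof}
Add a variable $x_0$ and put $\xi=(x_0x_1\cdots x_l)^e$. For a large integer $e$, the sum $\sum_m\xi^{m+1}a^TN^mb$ is a rational power series. Its diagonal coefficient of index $e(m+1)$ is $s_m$. The restriction of a P-recursive sequence to an arithmetic progression is P-recursive \cite{St}.
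\end{proof}

The next lemma is a form of the Poincar\'e--Perron theorem, see \cite{Pi}. We include its short proof.

\begin{lem}\label{perron}
If $s_m>0$ is P-recursive and $C^{-1}\le s_{m+1}/s_m\le C$, then $s_m^{1/m}$ converges.
\end{lem}

\begin{proof}
Divide the recurrence by the highest power of $m$ that occurs in it. This gives $\sum_{j=0}^lc_js_{m+j}=o(s_m)$, with constants $c_j$ and $c_l\ne0$. Necessarily $l\ge1$. The vector $\mathbf s_m=(s_m,\dots,s_{m+l-1})$ has norm comparable to $s_m$, and $\mathbf s_{m+1}=A\mathbf s_m+o(|\mathbf s_m|)$ for a constant matrix $A$.

Suppose that $\liminf s_m^{1/m}<\rho<\limsup s_m^{1/m}$. We may assume that $A$ has no eigenvalue of modulus $\rho$. Split $\C^l=E_+\oplus E_-$ into invariant subspaces, with norms such that $|Ax|\ge(\rho+2\eps)|x|$ on $E_+$ and $|Ax|\le(\rho-2\eps)|x|$ on $E_-$, for some $\eps>0$. Give $\C^l$ the maximum of these norms. For large $m$,
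\[
|\mathbf s^+_{m+1}|\ge(\rho+2\eps)|\mathbf s^+_m|-\eps|\mathbf s_m|,\qquad|\mathbf s^-_{m+1}|\le(\rho-\eps)|\mathbf s_m| .
\]
If $|\mathbf s^+_m|\ge|\mathbf s^-_m|$ for one such $m$, this inequality persists and $\liminf s_m^{1/m}\ge\rho+\eps$. Otherwise $\limsup s_m^{1/m}\le\rho-\eps$. Both cases contradict the choice of $\rho$.
\end{proof}

Let $R\ge1$ be an integer such that $[-R,R]^d$ contains the jumps and the support of $\psi_0$. Then $X_n/n\in Q=[-2R,2R]^d$ for $n\geq1$. With $M=8R$, define on $[-4R,4R]^d$ the smooth function
\[
\phi(x)=\sum_{j=1}^d\Big((M+x_j)\ln(1+x_j/M)+(M-x_j)\ln(1-x_j/M)\Big).
\]
It satisfies $c|x|^2\le\phi(x)\le C|x|^2$ with $c>0$.

\begin{prop}\label{lapl}
For every integer $k\ge1$ and every $v\in Q$, the limit
\[
\Lambda_k(v)=\lim_{n\to\infty}\frac1n\ln Z_n,\qquad\text{where } Z_n=\E\,e^{-kn\phi(X_n/n-v)},
\]
exists.
\end{prop}

\begin{proof}
The functions $\frac1n\ln Z_n$ are uniformly Lipschitz in $v$. So we may assume that $v$ is rational, say $n_0v\in\Z^d$ with $n_0\geq 1$.

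For each $x$ and $\tau$, place the mass $\E\|P_\tau\sigma_x(\omega(n+1))\psi_n(x)\|^2$ on the pair $(x,x+r(\tau))$. The marginals of this measure are $w_n$ and $w_{n+1}$, so it couples $X_n$ and $X_{n+1}$ with $|X_{n+1}-X_n|_\infty\le R$. The function $(n,x)\mapsto n\phi(x/n-v)$ is Lipschitz on the cone $x\in nQ$. Therefore
\begin{equation}\label{ratio}
C^{-1}\le Z_{n+1}/Z_n\le C .
\end{equation}

For $n=n_0m$, put
\[
s_m=\sum_xw_n(x)\prod_{j=1}^d\left[4^{-Mn}\binom{2Mn}{Mn+x_j-nv_j}\right]^k .
\]
Here $|x_j-nv_j|\le Mn/2$. By Stirling's formula, $s_m$ lies between two positive constant multiples of $n^{-kd/2}Z_n$. In view of (\ref{ratio}) and Lemma \ref{perron}, it is enough to show that $s_m$ is P-recursive.

Define $\cL(z,z')$ by replacing $U_{\eta'}(z)^*$ with $U_{\eta'}(\overline{z'})^*$ in (\ref{defL}). Its entries are Laurent polynomials in $(z,z')$, and
\[
F_n(z,z'):=\E\bra\widehat\psi_n(\overline{z'})|\widehat\psi_n(z)\ket=\sum_\eta\pi(\eta)\big\bra\widehat\psi_0(\overline{z'})\big|(\cL(z,z')^n\one)(\eta)\,\widehat\psi_0(z)\big\ket .
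\]
By (\ref{coef}), the constant term in $z$ of $F_n(\theta z,1/z)$ is $\sum_xw_n(x)\theta^x$, where products and inverses are taken coordinatewise. Introduce variables $t_{ji}$, for $j\le d$ and $i\le k$, and set $\theta_j=\prod_it_{ji}$. The constant term of $t^l(t+2+t^{-1})^{Mn}$ is $\binom{2Mn}{Mn+l}$. Hence $s_m$ is the constant term, in all the variables, of
\[
F_n(\theta z,1/z)\ \theta^{-nv}\prod_{j,i}\Big(\frac{t_{ji}+2+t_{ji}^{-1}}4\Big)^{Mn},\qquad n=n_0m .
\]
This expression has the form required in Lemma \ref{ct}.
\end{proof}

\begin{thm}\label{ldp}
Under Assumption {\bf C} alone, $X_n/n$ satisfies the LDP with speed $n$ and good rate function
\begin{equation}\label{indirect}
I(v)=-\inf_k\Lambda_k(v)\quad(v\in Q),\qquad I(v)=\infty\quad(v\notin Q).
\end{equation}
\end{thm}

\begin{proof}
Let $P_n(\delta)=\P(|X_n/n-v|<\delta)$. For $v\in Q$,
\[
e^{-Ckn\delta^2}P_n(\delta)\le Z_n\le P_n(\delta)+e^{-ckn\delta^2}.
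\]
Take logarithms, divide by $n$ and let $n\to\infty$. Then let $\delta\to0$ at fixed $k$ in the left inequality, and $k\to\infty$ at fixed $\delta$ in the right one. We obtain
\begin{equation}\label{balls}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\ln P_n(\delta)\le-I(v)\le\lim_{\delta\to0}\liminf_{n\to\infty}\frac1n\ln P_n(\delta),
\end{equation}
so the three quantities are equal. This is trivially true for $v\notin Q$ as well. By \cite[Theorem 4.1.11]{DZ} the weak LDP holds. All the laws are carried by the compact set $Q$, so the full LDP holds and $I$ is good.
\end{proof}

\begin{rem}
By Varadhan's lemma, $\lim\frac1n\ln\E\,e^{y\cdot X_n}$ exists for every $y\in\R^d$, and the function $\overline\Lambda^*$ of \cite[Section 6]{HJ} is the convex envelope of $I(\bar r+\cdot)$.
\end{rem}

\subsection{Cycles and Runge domains}

Let $\alpha=(2\pi i)^{-d}\,dz_1\wedge\dots\wedge dz_d/(z_1\cdots z_d)$. A \emph{contour} is a smooth singular $d$-cycle $\gamma$ in $\X$, with complex coefficients, such that $\int_\gamma\alpha=1$. Equivalently, $\gamma$ is homologous to the unit torus. The form $z^x\alpha$ is exact for $x\ne0$, so every contour satisfies
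\begin{equation}\label{cauchy}
\int_\gamma f\alpha=[z^0]f,\qquad f\in\cR .
\end{equation}
We call a compact set $E\subset\X$ \emph{essential} if each of its neighborhoods contains a contour. We call it \emph{$\cR$-convex} if for each $\zeta\in\X\setminus E$ there is $f\in\cR$ with $|f(\zeta)|>\sup_E|f|$.

We use the following classical facts, see \cite[Sections 2.7, 4.3 and 5.2]{Ho}. They apply because $\X$ is pseudoconvex and $\cR$ is dense in the space $\cO(\X)$ of holomorphic functions.
\begin{itemize}
\item[(a)] $E$ is $\cR$-convex if for each $\zeta\in\X\setminus E$ some plurisubharmonic function $h$ on $\X$ satisfies $h(\zeta)>\sup_Eh$.
\item[(b)] An $\cR$-convex set has a basis of \emph{Runge} neighborhoods, that is, Stein open sets $W$ such that $\cR$ is dense in $\cO(W)$.
\item[(c)] The complex cohomology of a Stein open set is computed by its holomorphic forms.
\end{itemize}
The next lemma rests on Serre's argument on the homology of Runge domains \cite{Se}. It is a homological analogue of Martineau's result on intersections of carriers of analytic functionals \cite{Ma}.

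\begin{lem}\label{mv}
If $E_1$ and $E_2$ are essential and $E_1\cup E_2$ is $\cR$-convex, then $E_1\cap E_2$ is essential.
\end{lem}

\begin{proof}
Let $O\supset E_1\cap E_2$ be open. The compact sets $E_i\setminus O$ are disjoint, so there are open sets $W_i\supset E_i$ with $W_1\cap W_2\subset O$. After intersecting them with a small Runge neighborhood of $E_1\cup E_2$, we may assume that $W=W_1\cup W_2$ is Runge.

Take contours $\gamma_i$ in $W_i$. By (\ref{cauchy}) and density, $\int_{\gamma_1-\gamma_2}f\alpha=0$ for all $f\in\cO(W)$. By (c), $\gamma_1$ and $\gamma_2$ are homologous in $W$. The Mayer--Vietoris sequence provides a cycle in $W_1\cap W_2$ that is homologous to $\gamma_1$ in $W_1$. This cycle is a contour in $O$.
\end{proof}

Fix $L>0$ and a continuous plurisubharmonic function $h$ on $\X$. For $c\in\R$ and an algebraic set $Y\subset\X$, put
\[
\Delta=\{z:\ e^{-L}\le|z_j|\le e^L\text{ for all }j\},\qquad E(c,Y)=\Delta\cap\big(\{h\le c\}\cup Y\big).
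\]

\begin{lem}\label{remove}
The sets $E(c,Y)$ are $\cR$-convex. If $\cZ$ is the zero set of a non-zero $q\in\cR$ and $E(c,\cZ)$ is essential, then $E(c',\emptyset)$ is essential for every $c'>c$.
\end{lem}

\begin{proof}
Points outside $\Delta$ are separated from $E(c,Y)$ by the functions $\pm\ln|z_j|$. If $\zeta\in\Delta\setminus E(c,Y)$, choose $f\in\cR$ that vanishes on $Y$ but not at $\zeta$. For small $\eps>0$, the function $h+\eps\ln|f|$ separates $\zeta$ from $E(c,Y)$. Now (a) gives the first claim.

Multiplication by a point $a$ of the unit torus preserves $\Delta$ and $\alpha$. For $a$ near $(1,\dots,1)$, uniform continuity of $h$ on $\Delta$ gives $aE(c,\cZ)\subset E(c',a\cZ)$, so $E(c',a\cZ)$ is essential. No point $z$ belongs to all these sets $a\cZ$, because $a\mapsto q(a^{-1}z)$ cannot vanish on an open subset of the unit torus. By compactness, $\Delta\cap a_1\cZ\cap\dots\cap a_l\cZ=\emptyset$ for finitely many such $a_i$.

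The map $Y\mapsto E(c',Y)$ respects finite unions and intersections. By Lemma \ref{mv} and induction, the set $E(c',a_1\cZ\cap\dots\cap a_l\cZ)=E(c',\emptyset)$ is essential.
\end{proof}

\subsection{The algebra generated by the steps}

Let $V=\cK\otimes\C^\Omega$. For an edge $e=(\eta,\eta')$ set
\[
T_e(z)=\Pi(\eta,\eta')^{1/2}\,U_{\eta'}(z)\otimes|\eta'\ket\bra\eta| .
\]
For a word $\ee=(e_1,\dots,e_n)$ in the edges, of length $|\ee|=n\ge0$, set $T_\ee=T_{e_n}\cdots T_{e_1}$. This product vanishes unless $\ee$ is a path. With $\Phi=\widehat\psi_0\otimes\sum_\eta\pi(\eta)^{1/2}|\eta\ket$ we have
\begin{equation}\label{words}
w_n(x)=\sum_{|\ee|=n}\big\|[z^x]T_\ee\Phi\big\|^2,\qquad
\sum_{|\ee|=n}T_\ee(z)^*T_\ee(z)=\sum_\eta(\cL(z)^n\one)(\eta)\otimes|\eta\ket\bra\eta| .
\end{equation}
Let $\cA$ be the unital $\cR$-algebra generated by the $T_e$, and let $\cA(z)=\{b(z):b\in\cA\}\subset\End(V)$. Since $\cR$ is Noetherian, $\cA$ is a finitely generated $\cR$-module. For a finite dimensional $\cA(z)$-module $V'$, with any Hermitian norm, define
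\[
\rho(V')=\lim_{n\to\infty}\Big(\sum_{|\ee|=n}\|T_\ee(z)|_{V'}\|^2\Big)^{1/n}.
\]
This is the spectral radius of the positive map $H\mapsto\sum_eT_e^*HT_e$ on $\End(V')$. By (\ref{words}), $\rho(V)=e^{u(z)}$.

\begin{prop}\label{equal}
Assume {\bf S}$_0$. There is a non-zero $q\in\cR$ such that, whenever $q(z)\ne0$, every simple $\cA(z)$-module $V'$ has $\rho(V')=e^{u(z)}$.
\end{prop}

\begin{proof}
We first show that $\cA(z)$ is closed under adjoints when $z$ lies on the unit torus. Write $1_\eta$ for the projector on $\cK\otimes|\eta\ket$. Let $\ee$ be a closed path whose first edge is $e=(\eta,\eta')$. Then $T_\ee(z)$ is invertible on the range of $1_\eta$ and vanishes on its orthogonal complement. So $1_\eta$ is a polynomial without constant term in $T_\ee(z)$. Hence $1_\eta=BT_e(z)$ with $B\in\cA(z)$, and in particular all the projectors $1_\eta$ belong to $\cA(z)$. It follows that
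\[
T_e^*=1_\eta T_e^*=BT_eT_e^*=\Pi(\eta,\eta')B\,1_{\eta'}\in\cA(z).
\]

Let $l=\max_z\dim\cA(z)$. A non-zero Laurent polynomial does not vanish identically on the unit torus, so this maximum is attained at a point $z_0$ of that torus. Choose $b_1,\dots,b_l\in\cA$ whose values at $z_0$ form a basis of $\cA(z_0)$, and put $q=\det(\tr b_ib_j)$. Since $\cA(z_0)$ is closed under adjoints, $q(z_0)\ne0$. Wherever $q(z)\ne0$, the $b_i(z)$ form a basis of $\cA(z)$ and the trace form is non-degenerate, so $\cA(z)$ is semisimple. At such a point $V$ is a direct sum of simple modules, and every simple module occurs in it because $V$ is faithful.

Fix $z_1$ with $q(z_1)\neq0$. Write $1=\sum_if_i$, with orthogonal primitive idempotents $f_i\in\cA(z_1)$ indexed by distinct integers $i$. Choose $b\in\cA$ with $b(z_1)=\sum_i if_i$. For $z$ near $z_1$, the Riesz projectors $f_i(z)$ of $b(z)$ are holomorphic, belong to $\cA(z)$ and sum to $1$. The projection $a\mapsto f_i(z)af_i(z)$ of $\cA(z)\simeq\C^l$ is continuous in $z$, so its rank remains one. Thus the spaces $V_i(z)=\cA(z)f_i(z)$ are simple modules. They depend holomorphically on $z$ and include all the simple modules up to isomorphism.

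The positive map that defines $\rho(V_i(z))$ is irreducible. By the Perron--Frobenius theorem of \cite{EHK}, its spectral radius is a simple eigenvalue, so it is real analytic in $z$. The function
\[
F(z)=\sum_{i,j}\big(\rho(V_i(z))-\rho(V_j(z))\big)^2
\]
depends only on the composition factors of the regular module of $\cA(z)$. It is therefore well defined and real analytic on the connected set $\{q\ne0\}$.

Near $e^{ip_0}$, with $p_0\in\cS$, Lemma \ref{pert} and (\ref{words}) give $\sum_{|\ee|=n}T_\ee^*T_\ee\ge\frac12e^{nu(z)}$. Every non-zero submodule of $V$ then has $\rho=e^{u(z)}$. So $F$ vanishes on an open set, and hence on all of $\{q\neq0\}$. The simple modules thus share one value of $\rho$, which must be $\rho(V)=e^{u(z)}$.
\end{proof}

\subsection{The rate function}

\begin{thm}\label{maximin}
Under {\bf C} and {\bf S}$_0$, for every $v\in\R^d$,
\begin{equation}\label{formula}
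I(v)=\sup_\gamma\ \min_{z\in\gamma}\ \big(v\cdot y-u(z)\big),
\end{equation}
where $\gamma$ runs over all contours and $y_j=\ln|z_j|^2$. In particular, $I$ does not depend on $\psi_0$. The inequality $\ge$ holds under {\bf C} alone.
\end{thm}

\begin{proof}
Put $h(z)=u(z)-v\cdot y$. For a contour $\gamma$, formulas (\ref{coef}), (\ref{cauchy}) and (\ref{unif}), with the Cauchy--Schwarz inequality, give
\[
w_n(x)\le C_{\gamma,\eps}\max_{z\in\gamma}e^{n(u(z)+\eps)-x\cdot y}.
\]
Sum over the $O(n^d)$ points with $|x-nv|<\delta n$ and use (\ref{balls}). This yields $I(v)\ge-\max_\gamma h$, which is the inequality $\ge$.

For the converse, fix a real number $c>-I(v)$. By (\ref{balls}), there is $\delta>0$ such that $w_n(x)\le Ce^{nc}$ whenever $|x-nv|<\delta n$. Choose $L>0$ with $2L\delta\ge|c|$. Since $w_n\le1$,
\begin{equation}\label{apriori}
w_n(x)\le C\,e^{nc+2L|x-nv|}\qquad\text{for all }n\ge0,\ x\in\Z^d .
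\end{equation}
Let $\cZ$ be the zero set of the polynomial $q$ of Proposition \ref{equal}, and let $E=E(c,\cZ)$, defined with these $L$ and $h$. We shall prove that $E$ is essential. Lemma \ref{remove} then shows that $\{h<c'\}$ contains a contour for every $c'>c$. So the right side of (\ref{formula}) is at least $-c$, and letting $c\downarrow-I(v)$ concludes the proof.

\medskip\noindent\emph{Step 1: a Banach algebra.}
For a vector $\xi=(\xi_\ee)_{|\ee|=n}$ with Euclidean norm $|\xi|$, put $T[\xi]=\sum_\ee\xi_\ee T_\ee$. For $b\in\cA$ define
\[
\|b\|_*=\inf\Big\{\sum_i|\xi_i|\,e^{n_ic/2+L|x_i-n_iv|}\ :\ b=\sum_iz^{-x_i}T[\xi_i]\Big\}.
\]
The sums are finite, $x_i\in\Z^d$, and $\xi_i$ is indexed by the words of length $n_i\ge0$. Since $T[\xi]T[\xi']=T[\xi'\otimes\xi]$, this seminorm is submultiplicative. Also $\|z_j^{\pm1}\|_*\le e^L$.

Consider the linear map $\ell(b)=[z^0](b\Phi)\in V$. By (\ref{words}),
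\[
\|\ell(z^{-x}T[\xi])\|\le|\xi|\,w_n(x)^{1/2},
\]
so (\ref{apriori}) gives $\|\ell(b)\|\le C\|b\|_*$. As $\ell\ne0$, the separated completion $\cB$ of $\cA$ is a non-zero unital Banach algebra, and $\ell$ extends to it continuously. The image of $\cR$ is central in $\cB$.

\medskip\noindent\emph{Step 2: its maximal ideals.}
Let $\mathfrak m$ be a maximal two-sided ideal of $\cB$. It is closed. Let $\vartheta:\cA\to\cB/\mathfrak m$ be the natural map. The center of a simple unital Banach algebra is $\C$, so $\vartheta(z_j)=\zeta_j$ for a point $\zeta\in\Delta$. We claim that $\zeta\in E$. We may assume that $q(\zeta)\neq0$.

Since $\cA$ is a finitely generated $\cR$-module, $\vartheta(\cA)$ has finite dimension. Being dense, it equals $\cB/\mathfrak m$, which is therefore a full matrix algebra $\End(V')$. If $b(\zeta)=0$, the non-leading coefficients of the characteristic polynomial of $b(z)$ vanish at $\zeta$, and the Cayley--Hamilton theorem shows that $\vartheta(b)$ is nilpotent. These elements $\vartheta(b)$ form an ideal of $\End(V')$, so they are zero. Thus $V'$ is a simple $\cA(\zeta)$-module.

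For words of length $n$, take $x\in\Z^d$ with $|x-nv|\le\sqrt d$. With $y_j=\ln|\zeta_j|^2$, the continuity of $\vartheta$ gives
\[
\|\vartheta(T[\xi])\|=|\zeta^x|\,\|\vartheta(z^{-x}T[\xi])\|\le C|\xi|\,e^{n(c+v\cdot y)/2}.
\]
Maximize each matrix element over unit vectors $\xi$, and add the squares. We get
\[
\sum_{|\ee|=n}\|\vartheta(T_\ee)\|^2\le Ce^{n(c+v\cdot y)},
\]
so $\rho(V')\le e^{c+v\cdot y}$. By Proposition \ref{equal}, $h(\zeta)\le c$, which proves the claim.

\medskip\noindent\emph{Step 3: the joint spectrum.}
Let $f\in\cR$. If the central element $f-\lambda$ is not invertible in $\cB$, it lies in a maximal two-sided ideal, and Step 2 gives $\lambda\in f(E)$. So the spectral radius of $f$ in $\cB$ is at most $\max_E|f|$.

Let $\cB_0$ be the closure of the image of $\cR$ in $\cB$. A character of $\cB_0$ acts on $\cR$ by evaluation at some $\zeta\in\X$. It is bounded by the spectral radius, so $|f(\zeta)|\le\max_E|f|$ for all $f\in\cR$. As $E$ is $\cR$-convex, $\zeta\in E$. Hence the joint spectrum of $(z_1,\dots,z_d)$ in the commutative algebra $\cB_0$ is contained in $E$.

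\medskip\noindent\emph{Step 4: $E$ is essential.}
Let $W$ be a Runge neighborhood of $E$, and give $\cR$ the topology of $\cO(W)$. Since $W$ contains the joint spectrum, the holomorphic functional calculus \cite[Chapter I, \S4]{Bo} provides a continuous unital homomorphism $\cO(W)\to\cB_0$ that sends the coordinates to the $z_j$. Therefore $f\mapsto\ell(f)=[z^0](f\Phi)$ is continuous on $\cR$.

Let $\mathfrak j$ be the set of $g\in\cR$ for which $f\mapsto[z^0](fg)$ is continuous. It is an ideal, and it is non-zero because it contains the components of $\Phi$. It is stable under the derivations $\partial_j=z_j\,\partial/\partial z_j$, since $[z^0](f\partial_jg)=-[z^0](g\partial_jf)$. The monomials are joint eigenvectors of the $\partial_j$ with distinct joint eigenvalues. So $\mathfrak j$ contains a monomial, and hence $1$. Thus $f\mapsto[z^0]f$ is continuous.

Suppose that $W$ contains no contour. Then all periods of $\alpha$ on $W$ vanish. By (c), $\alpha$ has a holomorphic primitive, which means that $1=\sum_j\partial_jf_j$ with $f_j\in\cO(W)$. Approximating the $f_j$ by Laurent polynomials, we see that $1$ is a limit in $\cO(W)$ of Laurent polynomials with zero constant term. This contradicts the continuity of $[z^0]$. By (b), $E$ is essential.
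\end{proof}

\begin{rems}
i) The round tori give $I(v)\ge\sup_y\big(v\cdot y-\max_pu(e^{y/2+ip})\big)$. For a single coin this is the bound of \cite{CJWW}.

ii) Assumption {\bf S}$_0$ cannot be dropped from (\ref{formula}). For $d=1$, $r(\pm1)=\pm1$ and $\Omega=\{\mathrm{Id}\}$, we have $u=|y|$. The right side of (\ref{formula}) then vanishes at $v=0$, whereas $I(0)=\infty$.
\end{rems}

The two regimes match near the drift.

\begin{cor}\label{match}
Under {\bf C} and {\bf S}$_1$, for all $x\in\R^d$,
\[
J(x)=\lim_{\delta\to0}\ \liminf_{\eps\to0}\ \eps^{-2}\inf_{|x'-x|<\delta}I(\bar r+\eps x'),
\]
and the same holds with $\limsup$ in place of $\liminf$. In particular, if $I$ is convex in a neighborhood of $\bar r$, then $J$ is convex.
\end{cor}

\begin{proof}
Let $B$ be an open ball and let $\eps_k\downarrow0$. By Theorem \ref{ldp}, there are increasing integers $n_k\ge k\eps_k^{-2}$ such that
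\[
\min\Big(1,\inf_{\bar r+\eps_k\overline B}I\Big)-\eps_k^3\le-\frac1{n_k}\ln\P\big(X_{n_k}/n_k\in\bar r+\eps_kB\big)\le\inf_{\bar r+\eps_kB}I+\eps_k^3 .
\]
Apply Theorem \ref{mdp} with $a_n=n\eps_k^2$ for $n_k\le n<n_{k+1}$. This gives
\[
\liminf_k\eps_k^{-2}\inf_{\bar r+\eps_kB}I\ge\inf_{\overline B}J,\qquad\limsup_k\eps_k^{-2}\inf_{\bar r+\eps_k\overline B}I\le\inf_BJ .
\]
Both formulas follow on shrinking $B$ to $x$, since $J$ is lower semicontinuous. For the last claim, use the $\limsup$ formula at the ends of a segment and the $\liminf$ formula at an interior point.
\end{proof}

\section{Example}\label{ex}

Take $d=2$ and $\sigma$ trivial. Identify the coin space with $\C^2\otimes\C^2$, and let $\mathsf X_j,\mathsf Y_j,\mathsf Z_j$ be the Pauli matrices acting on the $j$th factor. The jumps are the four vectors $(\pm1,\pm1)$, so that $\bar r=0$ and
\[
U_\eta(z)=S\eta,\qquad S=\exp\sum_{j=1}^2(y_j/2+ip_j)\mathsf Z_j .
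\]
Choose unitaries $C_1,C_1',C_2,C_2'$ such that, with $\mathsf R=y_1\mathsf Z_1+y_2\mathsf Z_2$ and for all $y$,
\begin{gather*}
C_1\mathsf RC_1^*=y_1\mathsf X_1+y_2\mathsf X_2,\qquad C_1'^*\mathsf RC_1'=y_1\mathsf X_2+y_2\mathsf X_1,\\
C_2\mathsf RC_2^*=C_2'^*\mathsf RC_2'=y_1\mathsf X_1\mathsf X_2+y_2\mathsf Y_1\mathsf Y_2 .
\end{gather*}
They exist because the two matrices in each right hand side commute and have the four joint eigenvalues $(\pm1,\pm1)$.

Let $\Omega$ consist of these four coins and of the sixteen tensor products of Pauli and identity matrices, which we call Pauli coins. We adjust phases so that the twenty matrices are distinct. From a Pauli coin, the chain moves to $C_1$, to $C_2$, or to a uniformly chosen Pauli coin, each with probability $1/3$. From $C_j$ it moves to $C_j'$. From $C_j'$ it moves to a uniformly chosen Pauli coin.

\begin{prop}
This walk satisfies Assumption {\bf S} of \cite{HJ}. With $c_j=\cos2p_j$ and $s_j=\sin2p_j$,
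\begin{equation}\label{D}
\D(p)=\frac17\begin{pmatrix}7+2c_1c_2&c_1+c_2+2s_1s_2\\c_1+c_2+2s_1s_2&7+2c_1c_2\end{pmatrix}>0 .
\end{equation}
The function $J$ is not convex, and $I$ is not convex in any neighborhood of $0$.
\end{prop}

\begin{proof}
Let $\cL(z)H=\lambda H$ with $\lambda\ne0$ and $H\neq0$. Then $H$ takes a single value $H_0$ on the Pauli coins. The average of $\eta^*S^*H_0S\eta$ over these coins is the scalar $\beta=\frac14\tr S^*H_0S$. The eigenvalue equation reads
\begin{gather*}
\lambda H(C_j')=\beta,\qquad\lambda H(C_j)=(SC_j')^*H(C_j')SC_j',\\
3\lambda H_0=\beta+\sum_{j=1}^2(SC_j)^*H(C_j)SC_j .
\end{gather*}
So $\beta$ determines $H$, and $\beta\ne0$. Put $B_0=S$ and $B_j=SC_j'SC_jS$ for $j=1,2$, and let $f_j=\frac14\tr B_j^*B_j$. Substituting in the definition of $\beta$ gives
\begin{equation}\label{renewal}
3=\lambda^{-1}f_0+\lambda^{-3}(f_1+f_2).
\end{equation}
For $y=0$ all the $f_j$ equal $1$, and the only solution of modulus one is $\lambda=1$. Its eigenspace is a line and $\cL(e^{ip})$ is power bounded, so this eigenvalue is simple. This proves {\bf S}.

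Let $b(t)=B_j(e^{i(p+ty)})$, which is unitary for real $t$. Write
\[
b(t)=b(0)\exp\big(itV_j+it^2V_j'+O(|y|^3)\big),
\]
where $V_j$ and $V_j'$ are self-adjoint, of degree one and two in $y$. Then
\[
f_j=\tfrac14\tr b(i/2)^{-1}b(-i/2)=1+\tfrac14\tr\big(V_j+\tfrac12V_j^2\big)+O(|y|^3).
\]
We have $V_0=\mathsf R$. For $j=1,2$, the product rule shows that $V_j$ is unitarily equivalent to
\[
C_j'^*\mathsf RC_j'+\mathsf R+S_pC_j\mathsf RC_j^*S_p^*,\qquad S_p=S|_{y=0}.
\]
All these matrices are traceless. Using $S_p\mathsf X_jS_p^*=c_j\mathsf X_j-s_j\mathsf Y_j$ and $S_p\mathsf Y_jS_p^*=c_j\mathsf Y_j+s_j\mathsf X_j$, we find
\begin{gather*}
\tfrac14\tr V_0^2=|y|^2,\qquad\tfrac14\tr V_1^2=3|y|^2+2(c_1+c_2)y_1y_2,\\
\tfrac14\tr V_2^2=(3+2c_1c_2)|y|^2+4s_1s_2y_1y_2 .
\end{gather*}
Setting $\lambda=e^u$ in (\ref{renewal}) gives $7u=\frac18\sum_j\tr V_j^2+O(|y|^3)$, which yields the matrix in (\ref{D}). Its diagonal entries are at least $5/7$, and its other entries are at most $4/7$ in modulus. So $\D(p)>0$.

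At $c_1=c_2=\pm1$, the matrix $\D(p)$ maps $(1,0)$ to $x_\pm=(9/7,\pm2/7)$. Hence $J(x_\pm)\le9/14$. At the midpoint $x_0=(9/7,0)$,
\[
J_p(x_0)=\frac{(9/7)^2}{2\,(\D_{11}-\D_{12}^2/\D_{22})}>\frac9{14}\qquad\text{for every }p,
\]
because $\D_{11}\le9/7$, and equality forces $\D_{12}=\pm2/7$. By compactness $J(x_0)>9/14$, so $J$ is not convex. The claim on $I$ follows from Corollary \ref{match}.
\end{proof}

\begin{rem}
This walk meets all the hypotheses of the moderate deviation theorem of \cite[Section 5]{HJ}. Indeed,
\begin{align*}
7\bra y|\D(p)y\ket={}&7|y|^2+(y_1+y_2)^2\cos(2p_1-2p_2)\\
&+(y_1-y_2)^2\cos(2p_1+2p_2)+2y_1y_2(c_1+c_2).
\end{align*}
For $y\ne0$, the maximum in $p$ is attained exactly where $c_1=c_2=\operatorname{sign}(y_1y_2)$, with both signs allowed if $y_1y_2=0$. These points are finite in number and non-degenerate. Yet $\Lambda^*(x_0)\le9/14<J(x_0)$ by Remark \ref{env}, so the lower bound stated there fails for small balls around $x_0$. The reason is that the limiting generating function $(9|y|^2+4|y_1y_2|)/14$ is not differentiable. The statement becomes correct when $\Lambda^*$ is replaced by $J$.
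\end{rem}

\begin{thebibliography}{99}
\bibitem{AVWW} A. Ahlbrecht, H. Vogts, A. H. Werner, R. F. Werner, Asymptotic evolution of quantum walks with random coin, \emph{J. Math. Phys.} 52 (2011), 042201.
\bibitem{BMP} Y. Baryshnikov, S. Melczer, R. Pemantle, Stationary points at infinity for analytic combinatorics, arXiv:1905.05250.
\bibitem{Bo} N. Bourbaki, \emph{Th\'eories spectrales, Chapitres 1 et 2}, Hermann, 1967.
\bibitem{CGH} R. Carbone, F. Girotti, A. Melchor Hernandez, On a generalized central limit theorem and large deviations for homogeneous open quantum walks, arXiv:2107.03935.
\bibitem{CJWW} C. Cedzich, A. Joye, A. H. Werner, R. F. Werner, Exponential tail estimates for quantum lattice dynamics, arXiv:2408.02108.
\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.
\bibitem{DiZ} I. H. Dinwoodie, S. L. Zabell, Large deviations for exchangeable random vectors, \emph{Ann. Probab.} 20 (1992), 1147--1166.
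\bibitem{DK} J. J. Duistermaat, W. van der Kallen, Constant terms in powers of a Laurent polynomial, \emph{Indag. Math.} 9 (1998), 221--231.
\bibitem{EHK} D. E. Evans, R. H{\o}egh-Krohn, Spectral properties of positive maps on $C^*$-algebras, \emph{J. London Math. Soc.} 17 (1978), 345--355.
\bibitem{HJ} E. Hamza, A. Joye, Correlated Markov quantum walks, arXiv:1110.4862.
\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{J} A. Joye, Random time-dependent quantum walks, \emph{Commun. Math. Phys.} 307 (2011), 65--100.
\bibitem{L} L. Lipshitz, The diagonal of a D-finite power series is D-finite, \emph{J. Algebra} 113 (1988), 373--378.
\bibitem{Ma} A. Martineau, Sur les fonctionnelles analytiques et la transformation de Fourier--Borel, \emph{J. Analyse Math.} 11 (1963), 1--164.
\bibitem{Pi} M. Pituk, More on Poincar\'e's and Perron's theorems for difference equations, \emph{J. Difference Equ. Appl.} 8 (2002), 201--216.
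\bibitem{Se} J.-P. Serre, Une propri\'et\'e topologique des domaines de Runge, \emph{Proc. Amer. Math. Soc.} 6 (1955), 133--134.
\bibitem{St} R. P. Stanley, Differentiably finite power series, \emph{European J. Combin.} 1 (1980), 175--188.
\bibitem{ST} T. Sunada, T. Tate, Asymptotic behavior of quantum walks on the line, arXiv:1108.1878.
\end{thebibliography}

\end{document}
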